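# Many-body localization in the long range hopping model: asymptotic solution of the real space renormalization group

Claude

*Autonomous unpublished manuscript*

## Abstract

We solve, at strong disorder, the real space renormalization group (RSRG) for many-body localization (MBL) in a chain with couplings $Vr^{-\alpha}$, $\alpha>1$, and independent on-site energies of width $W$. With the standard energy mismatch rule, we prove that the critical disorder is, up to constant factors,

$$W_c(L)\asymp V\,e^{\sqrt{\ln2\,\ln L}}\,(\ln L)^{-\alpha/4}.$$

The normalized entanglement entropy follows the scaling function $1-e^{-L/L_c(W)}$ for every $\alpha>1$, and there is no finite correlation length exponent. The scheme therefore has no change of universality class at $\alpha=2$, although the area law fails there. We also solve a second version of the mismatch rule found in the literature. It gives $W_c\asymp VL^{1/2}(\ln L)^{1/2-\alpha}$, with an explicit amplitude.

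## I. Introduction

Power-law couplings threaten MBL [1] in two ways. For $\alpha<2$, interactions between resonant pairs are expected to delocalize a chain unless the disorder grows as $L^{2-\alpha}\ln L$ [2,3]. For any $\alpha$, a rare thermal inclusion can start an avalanche [4]. Gopalakrishnan and Huse estimated the abundance of such inclusions and obtained $W_c\sim\exp(\mathrm{const}\sqrt{\ln L})$ for $\alpha>2$, with an $\alpha$-dependent constant [5]. Their argument is heuristic and uses one trial inclusion. A recent study of chains with $L\le16$ instead reports a stable phase at large $\alpha$ [6].

Larger sizes are accessible to the resonance-cluster RSRG [7,8], which Modak and Nag extended to power-law couplings [9]. For $L\le500$ they found a logarithmically drifting threshold when $\alpha<2$ and an apparently fixed one when $\alpha>2$, while cautioning that the latter might be unstable. From the fitted exponents $\nu\approx2.5$ and $3.1$ they inferred two universality classes. With input from a microscopic Hamiltonian, they fitted the forms of Refs. [3,5].

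Here we determine the large-$L$ behavior of their scheme with independent energies. We bound the probability of all merging histories and construct a nucleus that attains the bound. This fixes both the constant in the stretched exponential and the logarithmic correction. With $\ell=\log_2(W/V)$, our nucleus has density $2^{-\ell^2}$ to leading order. The fixed-bandwidth inclusion of Ref. [5] is much rarer, since multiplying its absorption probabilities gives $2^{-\alpha\ell^2}$.

The strategy of locating a critical droplet comes from bootstrap percolation [10,11]. A related process with size-dependent merging is studied in Ref. [12]. Unlike those models, the RSRG is not monotone. All our theorems concern the RSRG, not the underlying Hamiltonian.

Section II defines the scheme. Section III solves it for the mismatch rule of Ref. [8], and Sec. IV for the rule as printed in Ref. [9]. Section V concludes.

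## II. RG scheme

Set $V=1$ and write

$$w=W/V,\qquad \ell=\log_2w,\qquad g=\log_2L,\qquad \beta=1-1/\alpha .$$

Constants $c,C$ depend only on $\alpha>1$, and $w$ exceeds a large constant $w_0$. "Whp" means with probability tending to one.

The sites of an open chain carry independent energies $\lambda_x$, uniform on $[0,w]$. Initially each site is a cluster of bandwidth $\lambda_x$. The couplings are $\Gamma_{xy}=|x-y|^{-\alpha}$ and the mismatches are $\Delta_{xy}=|\lambda_x-\lambda_y|$.

Two clusters resonate if $\Gamma>\Delta$. Each step merges all clusters connected by resonances. A cluster made in step $t$ is *active* at time $t$, and one made in step 1 is *primary*. A cluster $A$ of $n_A$ sites, made from pieces $a$, has

$$\Lambda_A^2=\sum_a\Lambda_a^2+\sum_{\{a,a'\}}\Gamma_{aa'}^2,\qquad \delta_A=\frac{\Lambda_A}{2^{n_A}-1}.\tag{1}$$

Two inactive clusters have zero coupling. Otherwise

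$$\Gamma_{AB}=\Gamma_{ab}\,2^{-(n_A+n_B-n_a-n_b)/2},\tag{2}$$

where $a\subseteq A$ and $b\subseteq B$ are the most strongly coupled pieces. Ties go to the larger $n_a+n_b$.

After step 1, the mismatch for $\Lambda_A\ge\Lambda_B$ is

$$\Delta_{AB}=\begin{cases}\delta_A\delta_B/\Lambda_B,&\delta_A<\Lambda_B,\\ \max(\delta_A-\Lambda_B,\ \delta_B),&\delta_A\ge\Lambda_B.\end{cases}\tag{3}$$

This is the *max rule* of Ref. [8]. Reference [9] prints "min" in the second line, which we call the *min rule*.

When the flow stops, $\xi$ is the size of the largest cluster. For even $L$, the entanglement entropy is $S=\sum_A\min(n_A^{\rm left},n_A^{\rm right})$ for the central cut. We write $P=\Pr(\xi=L)$ and use a bar for disorder averages.

**Lemma 1.** Parts (a)–(e) hold for both rules.

(a) If $U$ is a union of time-$t$ clusters, the flow on $U$ alone agrees with the full flow up to time $t$.

(b) If $A$ is active, then $\Gamma_{AB}=r^{-\alpha}2^{1-(n_A+n_B)/2}$, where $r=|x-y|$ for some $x\in A$, $y\in B$. We call $xy$ the *carrier*. If $B=\{y\}$, then $x$ lies in a primary cluster, and $r\le|x_A-y|$ for an *anchor* $x_A\in A$ independent of $y$. If moreover $A$ contains just one primary cluster $K$, then $r=d(y,K)$.

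(c) $0\le\Lambda_A^2-\sum_{x\in A}\lambda_x^2\le2n_A$. In particular $\Lambda_A\le2w\sqrt{n_A}$.

(d) An active $A$ absorbs a single site $y$ if $\lambda_y<\Lambda_A$ and $r\le R_A:=(2^{n_A/2}/\Lambda_A)^{1/\alpha}$. Under the min rule the condition on $\lambda_y$ is not needed.

(e) Let $L\ge w$ be large and let all energies exceed $L^{-2}$. Call $A$ a *giant* if $n_A\ge g^2$. A giant has $\delta_A<L^{-2}$. An active giant absorbs every $B$ with $\delta_B<\Lambda_A$, and so absorbs the whole chain if $\Lambda_A>2w$.

(f) Under the max rule, a resonance after step 1 implies

$$\max(\Lambda_A,\Lambda_B)<2^{1+(n_A+n_B)/2}r^{-\alpha},\qquad \delta_B^2<\Lambda_A^2+9.\tag{4}$$

*Proof.* (a) Every update involves only the pieces concerned.

(b) We use induction. After step 1, each new cluster contains an active piece, so its couplings are nonzero, and Eq. (2) preserves their form. A single site couples only to active pieces. Let $A$ inherit the anchor of its smallest active piece. Any active piece coupled at least as strongly to $y$ is at least as large, so its carrier is no longer. With only one primary cluster there is only one active piece.

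(c) Each pair of sites contributes at most $|x-y|^{-2\alpha}$ to Eq. (1), and does so at most once.

(d) Equation (3) gives $\Delta\le\delta_A$. For $r\le R_A$ and $n_A\ge2$ we have $\delta_A<\Gamma$.

(e) The bound on $\delta_A$ follows from (c). The first line of Eq. (3) then applies, and $\Delta\le8w\sqrt L\,2^{-n_A-n_B}<L^{-\alpha}2^{-(n_A+n_B)/2}$.

(f) Let $\Lambda_A\ge\Lambda_B$. Resonance gives $\delta_A<2^{n_B}\Gamma$ in either line of Eq. (3), which implies the first inequality. For either ordering it also gives $\delta_B<\Lambda_A+\Gamma$. Square this and use $\Lambda_A\Gamma<4$ and $\Gamma\le1$. ∎

## III. Results

This section uses the max rule.

**Theorem 1.** For every $\alpha>1$ there is a length $L_c(w)$ with

$$\log_2L_c=\ell^2+\alpha\,\ell\log_2\ell+O(\ell)\tag{5}$$

such that, as $w\to\infty$ and uniformly in $L\ge2$,

$$P=1-e^{-L/L_c}+o(1),\qquad 2\bar S/L=P+o(1),\qquad \Pr(3\ell<\xi<L)\to0.\tag{6}$$

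**Corollary.** Let $w_*=2^{\sqrt g}g^{-\alpha/4}$ and $L\to\infty$.

(a) $P\to1$ for $w_0\le w\le cw_*$, and $P\to0$ for $w\ge Cw_*$.

(b) Fix $\varepsilon>0$. For $w\asymp w_*$, raising $w$ by a factor of at most $1+L^{-\varepsilon}$ lowers $P$ by at most $o(1)$. Hence no finite $\nu$ describes the transition.

(c) For $w\ge2^{\sqrt{3g}}$ we have $\bar S\asymp w^{-1}\sum_{r\le L/2}r^{1-\alpha}$. Thus $w\bar S$ is of order $L^{2-\alpha}$, $\ln L$ or $1$ for $\alpha<2$, $\alpha=2$ or $\alpha>2$, respectively.

The following picture guides the proof. By Eq. (4), a cluster of $m$ sites can absorb only energies below about $2^{m/2}$. The cheapest nucleus is a ladder of $2\ell$ energies with ratio close to $\sqrt2$, which costs $\prod_m(2^{m/2}/w)\approx2^{-\ell^2}$. The ladder must fit around a primary core. A core of $s$ sites costs an extra $2^{-s^2/4}$ and leaves ladder sites at distance $\ell/s$, which costs $(s/\ell)^{2\alpha\ell}$. The optimum $s\asymp\sqrt\ell$ gives the second term of Eq. (5).

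### A. Counting clusters

Call $xy$ an *$m$-edge* if $|\lambda_x-\lambda_y|<2^{1+m/2}|x-y|^{-\alpha}$. A set of $n$ sites is *linked* if it has a spanning tree whose edges can be labeled $m=2,\dots,n$ so that edge $m$ is an $m$-edge. Joining disjoint linked sets of sizes $a$ and $b$ by an $(a+b)$-edge gives a linked set.

Define $E_n$ by

$$2^{n/(2\alpha)}E_n^{\beta}=\ell^6w .$$

A cluster is *ignited* if $\min(\Lambda_A,w)\ge E_{n_A}$. This requires $n_A>2\ell$. A set of $n$ sites is *tame* if all its energies are at most $2E_n$. Clusters that are not ignited are tame, as are all sets with $n\le2\ell$.

Put $n_1=\lfloor2\ell-\log_2\ell\rfloor$, and let $G$ be the graph of $n_1$-edges. Given $\lambda_x$, the pair $xy$ is in $G$ with probability at most $4\ell^{-1/2}|x-y|^{-\alpha}$. A *germ* is the union of two disjoint tame linked sets, of total size $n>n_1$, joined by an $n$-edge.

Perform the mergers of each step one at a time. Equation (4) then gives three facts.

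- **(F1)** Every cluster is linked. If it has more than $n_1$ sites, it contains a germ. If it has at least $\ell$ sites, it contains a linked set with size in $[\ell,2\ell]$. For both, take the first union to reach the required size.
- **(F2)** Up to and including the step of first ignition, each resonance either has its carrier in $G$ or joins two clusters that form a germ.
- **(F3)** At all times, a site isolated in $G$ is single or lies in a cluster of more than $n_1$ sites.

**Lemma 2.** Fix a site and its energy. The expected number of tame linked $n$-sets containing it is at most $f_n$, where

$$\sum_{n\ge2}2^nf_n=O(1/w),\qquad \sum_{n>3\ell}f_n\le\sigma\,2^{-\ell^2/(4\alpha)},\qquad \sigma:=2^{-\ell^2+C\ell\log\ell}.\tag{7}$$

The expected number of germs containing it is at most $\sigma$. For sets of diameter at least $D$, the bounds $f_n$ and $\sigma$ gain a factor $D^{1-\alpha}$.

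*Proof.* There are at most $n^{2n}$ trees with labeled edges. We integrate out the leaves successively. Since

$$\sum_{r\ge1}\min(E,hr^{-\alpha})\le C\min(h,\ h^{1/\alpha}E^\beta),\tag{8}$$

we may take

$$f_n=(Cn^2)^n\prod_{m=2}^n\min\!\big(2^{m/2-\ell},\ \ell^6\,2^{-(n-m)/(2\alpha)}\big).$$

Diameter at least $D$ forces an edge of length at least $D/n$. Its factor is at most $C2^{m/2-\ell}(D/n)^{1-\alpha}$, which gives the gain $D^{1-\alpha}$ after enlarging $C$.

For $n\le2\ell$ the product is at most $2^{-(n-1)(\ell-(n+2)/4)}$. Let $\phi(n)=n\ell-n^2/4$ for $n\le2\ell$, and $\phi(n)=\ell^2$ beyond. For all $n$,

$$\log_2f_n\le-\phi(n)-\frac{(n-2\ell)_+^2}{4\alpha}+O\big(\ell+n\log(n\ell)\big).$$

These two bounds give Eq. (7).

Germs with parts of sizes $a,b$ contribute at most $Ca\,2^{(a+b)/2}f_af_b$. By concavity, $\phi(a)+\phi(b)\ge\phi(n_1)\ge\ell^2-O(\log^2\ell)$. Summing over $a,b$ gives $\sigma$. ∎

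### B. From ignition to thermalization

**Lemma 3.** Let $L\to\infty$. If $g>5\ell^2$, then $\xi=L$ whp. If $\ell^2/2\le g\le5\ell^2$, then whp ignition implies $\xi=L$.

*Proof.* Whp all energies exceed $L^{-2}$.

*Supply of isolated sites.* Fix an interval $J$ and a dyadic window $[E/2,E)$ with $E=2^{-j}w$. Mark the sites of $J$ whose energies lie in the window. Their number has mean $\mu=|J|E/(2w)$, and it is below $\mu/2$ with probability at most $e^{-\mu/8}$.

Let $X$ count the marked sites that are not isolated in $G$. Bound $e^X$ by the sum of $\prod_Ue^{|U|}$ over families of disjoint $G$-connected sets $U$, each with $|U|\ge2$ and containing a marked site. Independence and a count of spanning trees give

$$\mathbb E\,e^X\le\exp\Big[\mu\sum_{k\ge2}e^k(C\ell^{-1/2})^{k-1}\Big]\le e^{\mu/8}.$$

Hence $\Pr(X\ge\mu/4)\le e^{-\mu/8}$. By a union bound, whp every interval and window with $\mu\ge g^2$ contains at least $\mu/4$ marked isolated sites.

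*The case $g>5\ell^2$.* Put $k=\lfloor g/(2\ell)\rfloor$. Since $w^{-k}\ge L^{-1/2}$, whp some $k$ consecutive sites have energies in $(w-1,w)$. Their primary cluster has $\Lambda>2w$ and $R^\alpha\ge2^{k/2}/(2w\sqrt k)\ge2^{c\sqrt g}$. It absorbs at least $g^2$ isolated sites in step 2. By Lemma 1(e), it covers the chain after step 3.

*The case $\ell^2/2\le g\le5\ell^2$.* Put $\kappa=6/\beta$. Two further properties hold whp.

1. No linked set with size in $[\ell,2\ell]$ has all its energies below $w^{-\kappa}$. By Eq. (8), the expected number of such sets is at most $L\,2^{-6\ell^2+O(\ell\log\ell)}$.
2. No interval of length $w^{\kappa+2}$ meets six disjoint germs. The expected number of such configurations is $O(L(w^{\kappa+2}\sigma)^6)$.

Let $A$ be ignited at the first ignition time $\tau$, and put $E=\min(\Lambda_A,w)$. By property 1 and (F1), $E\ge w^{-\kappa}$. Ignition gives $R_A\ge\ell^5w/E$, where we use Lemma 1(c) if $\Lambda_A>w$.

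Take an interval of $\lfloor\ell^5w/E\rfloor$ sites containing the anchor. It holds at least $\ell^5/20$ isolated sites with energies in $[E/4,E)$. Those still single join $A$ in the next step. By (F2), each of the others lies in a germ inside its own cluster, so by property 2 they occupy at most five clusters.

At time $\tau+1$, some cluster therefore contains at least $\ell^5/120\ge g^2$ of these sites. When it was made, it was an active giant with $\Lambda\ge w^{-\kappa}/4$.

Now take the highest dyadic window below $w^{-\kappa}/4$. The chain has at least $cLw^{-\kappa-1}$ isolated sites in this window. By (F1), (F3) and property 2, only $O(g^2Lw^{-\kappa-2})$ of them are neither single nor in a giant. The active giant absorbs all the rest. The resulting cluster has $\Lambda^2\ge cLw^{-3\kappa-1}>4w^2$, so it absorbs the chain one step after it is made. ∎

### C. Upper bound on the nucleation rate

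Let $L_0=\lceil2^{\ell^{5/3}}\rceil$, and let $p$ be the probability that a chain of length $L_0$ ever ignites. We define

$$L_c=L_0/p,\qquad \rho=2^{-\ell^2-\alpha\ell\log_2\ell}.$$

**Lemma 4.** A cluster of at least $N=\lceil2\ell\rceil$ sites appears with probability at most $L\rho\,2^{O(\ell)}$. In particular $p\le L_0\rho\,2^{O(\ell)}$.

*Proof.* **Histories.** Trace the cluster backwards, always following a largest piece, until a primary cluster $B_0$ is reached. Going forwards, add the other pieces $B_1,B_2,\dots$ one at a time, each resonating with a cluster already included. Stop when the total size $n$ first reaches or exceeds $N$.

The case $|B_0|\ge N$ has probability at most $L(C/w)^{N-1}$, which is negligible. Otherwise piece $i\ge1$, of size $b_i$, is added to a set $U$ of size $m_i$, with $b_i\le m_i<N$.

Call a piece *compound* if it has at least two sites. Let $s$ be the total size of the compound pieces, including $B_0$. There are $k=n-s$ single pieces, and $N-s\le k\le N$. Put $Q=\sum m_ib_i$, summed over compound pieces with $i\ge1$.

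If $s_i$ compound sites precede piece $i$, then $3m_ib_i\ge(s_i+b_i)^2-s_i^2$. Hence

$$3Q\ge s^2-b_0^2.\tag{9}$$

There are at most $4^N$ sequences of sizes, and we fix one.

**Constraints.** Along the history, follow

$$M^2=3N+\sum_{x\in U}\lambda_x^2,\qquad u=M\,2^{-|U|/2}.$$

By Lemma 1(c,f), each added piece has $\delta<M$. A compound piece of size $b$ therefore multiplies $u$ by at most $2^{b/2}$.

Let $u_j$ be the value of $u$ just before the $j$th single piece. Write the energy of that piece as $t_jM$, with $0<t_j<1$. It multiplies $u$ by $\gamma_j=\sqrt{(1+t_j^2)/2}$. Let $d_j$ be its distance to the compound pieces already present. Lemma 1(b,f) gives

$$t_ju_jd_j^\alpha<3.\tag{10}$$

At that moment Eq. (4) also bounds every energy in $U$ by $2^{(|U|+3)/2}$, so $u_j\le N$.

**A pointwise bound.** Put $z=u(N/s)^\alpha$. We claim that

$$\prod_j\max(1,z_j)\le C^NN^{C(s+\log N)}.\tag{11}$$

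The single pieces occupy distinct sites, so the $i$th smallest $d_j$ is at least $i/(2s)$. By Eq. (10), the indices with $t_j\ge1/2$ contribute at most $\prod_{i\le N}6(2N/i)^\alpha\le C^N$.

An index with $t_j<1/2$ and $z_j>1$ lowers $\max(\log_2z,-1)$ by at least $1/3$. This quantity is $O(\log N)$ at $j=1$, and its total increase is at most $s/2$. There are thus $O(s+\log N)$ such indices, each with $z_j\le N^{1+\alpha}$. This proves Eq. (11).

Write $z_{j+1}=z_j\gamma_jh_j$, where $h_j$ comes from the compound pieces added in between. Put $\eta=\min(\beta,1/4)$ and $e_j=\eta\min(j,k-j)$. Then

$$\prod_{j\le k/2}\Big(\frac{z_{k+1-j}}{z_j}\Big)^{\eta}=\prod_{j<k}(\gamma_jh_j)^{e_j}\le2^{Q/8}\prod_j\gamma_j^{e_j}.$$

The inequality holds because a compound piece added after $j$ single pieces has $m_i\ge j\ge4e_j$.

Dividing $\prod_jz_j^\beta$ by the left side leaves each $z_j$ with an exponent in $[0,2]$. By Eq. (11), every history therefore satisfies

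$$1\le C^NN^{C(s+\log N)}\,2^{Q/8}\,(s/N)^{(\alpha-1)k}\prod_ju_j^{-\beta}\gamma_j^{e_j}.\tag{12}$$

**Integration.** We bound the expected number of histories by weighting each with the right side of Eq. (12) and integrating out the pieces in reverse order. From a piece of size $b$ added at size $m$ we extract the factor $w^{-b}2^{((m+b)^2-m^2)/4}$. The remaining factors are as follows, uniformly in the earlier pieces.

- *Single piece.* By Eq. (10) it has at most $2s(3/(t_ju_j))^{1/\alpha}$ possible positions, and $d\lambda=u_j2^{m/2}dt_j$. The powers of $u_j$ cancel against Eq. (12), leaving
$$Cs\int_0^1t^{-1/\alpha}\Big(\frac{1+t^2}2\Big)^{e_j/2}dt\le\frac{Cs}{1+e_j}.$$
The product over $j$ is at most $(Cs)^k/k!$.
- *Compound piece, $i\ge1$.* The site at the end of its carrier contributes $CN2^{(m+b)/2}/w$. The piece is linked, so its other sites contribute $N^{Cb}w^{1-b}2^{b^2/4}$. This leaves $N^{Cb}2^{-m(b-1)/2}\le N^{Cb}2^{-mb/4}$.
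- *The piece $B_0$.* Its weight is at most $L(C/w)^{b_0-1}$, leaving $L\,2^{O(\ell)-b_0^2/4}$.

The extracted factors multiply to $w^{-n}2^{n^2/4}=2^{-\ell^2+(n-2\ell)^2/4}$. The overshoot $n-2\ell$ is at most the size $b$ of the last piece. If that piece is compound, it pays for the overshoot, because $b^2/4-m(b-1)/2\le-mb/4+N/2$.

Now use Eq. (9) and $N^k/k!\le e^N$. The total is at most

$$L\,2^{-\ell^2+O(\ell)}\,N^{Cs}\,2^{-s^2/24}\,(s/N)^{\alpha N}.$$

For all $s$ we have $N^{Cs}2^{-s^2/48}\le2^{O(\log^2N)}$ and $s^{\alpha N}2^{-s^2/48}\le(CN)^{\alpha N/2}$. The bound becomes $L\,2^{-\ell^2+O(\ell)}N^{-\alpha N/2}=L\rho\,2^{O(\ell)}$. ∎

### D. An optimal nucleus

**Lemma 5.** $p\ge L_0\rho\,2^{-O(\ell)}$.

*Proof.* Put $a=\lceil\sqrt\ell\rceil$, $r=5a$, $q^2=1+(1-1/\ell)^2$ and $T_j=T_0q^j$. Choose $T_0$ and an integer $k$ such that

$$\tfrac14\le T_0\,r^{\alpha}2^{-a/2}\le\tfrac12,\qquad T_{k-1}=0.75\,w.$$

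Then $T_j\asymp r^{-\alpha}2^{(a+j)/2}$ for $j\le k$, and $n:=a+k=2\ell+O(\log\ell)$.

Let $J_0=\{1,\dots,ar\}$, and let $J$ extend it by $\lceil\ell\rceil$ sites on each side. We prescribe the following pattern in $J$.

- The *core* sites $r,2r,\dots,ar$ have energies in $T_0/\sqrt a+[0,r^{-\alpha})$.
- Some $k$ other sites $y_0,\dots,y_{k-1}$ of $J_0$ have $\lambda_{y_j}\in[(1-1/\ell)T_j,T_j)$.
- All remaining sites of $J$ have energies above $0.8w$.

The $y_j$ can be placed in $\ell^k2^{O(\ell)}$ mutually exclusive ways. Up to factors $2^{O(\ell)}$ in both directions, the probability of the pattern is

$$\pi\approx\Big(\frac{r^{-\alpha}}w\Big)^{a}\ell^k\prod_{j<k}\frac{T_j}{\ell w}\approx w^{-n}\,2^{n^2/4}\,r^{-\alpha n}\approx\rho .$$

*Flow inside $J$.* Given the pattern, with probability $1-O(\ell/w)$ the only step-1 resonances touching $J$ are those that unite the core. Let $\Lambda_j$ be the bandwidth of the core together with $y_0,\dots,y_{j-1}$. Summing the geometric series in Lemma 1(c) gives

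$$T_j\le\Lambda_j\le(1+o(1))T_j.$$

This cluster has $R\ge r$, and every site of $J_0$ is within $r$ of the core. For $j<k$ it therefore absorbs $y_j$. The second inequality in Eq. (4) prevents it from absorbing any other site of $J$.

For $j=k$ we have $\Lambda_k>w$, so the cluster absorbs all of $J_0$. It then has at least $5\ell$ sites and is ignited.

*Interference from outside.* Suppose the chain never ignites. By Lemma 1(a), some outside cluster must then resonate with a cluster in $J$ before that last step. Consider the first such event.

The outside cluster is not a single site, because Eq. (4) would put it within $Cr<\ell$ of the core. It is therefore a tame linked set of size $b\ge2$. It contains a site $y$ with $\lambda_y<2^{1+(n+b)/2}d(y,J)^{-\alpha}$. Given the pattern, the expected number of such sets is at most

$$C\,2^{n/2}w^{-1}\sum_{b\ge2}2^{b/2}f_b=\ell^{O(1)}/w .$$

So the pattern leads to ignition with conditional probability $1-o(1)$.

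Finally, take $\lfloor L_0/|J|\rfloor$ disjoint translates of $J$. Their patterns are independent and $L_0\pi\to0$, so inclusion–exclusion gives $p\ge cL_0\pi/\ell$. ∎

Lemmas 4 and 5 prove Eq. (5).

### E. Finite-size scaling

Divide the chain into blocks of length $L_0$. Whp the leftover interval meets no germ, since $L_0\sigma\to0$.

Put $D_0=2^{\ell^{3/2}}$, $D_1=2^{\ell^{8/5}}$ and $\theta=(\alpha-1)/2$. A block $I$ is *bad* if one of the following occurs.

| Event | Probability at most |
|---|---|
| A germ contains a site of $I$ within $D_1$ of an end of $I$ | $CD_1\sigma$ |
| A germ meeting $I$ has diameter above $D_0$ | $L_0\sigma D_0^{1-\alpha}$ |
| Two disjoint germs contain sites of $I$ within $D_1$ of each other | $CL_0D_1\sigma^2$ |
| A germ of diameter at most $D_0$ contains $x\in I$, and a $G$-path leads from within $2D_0$ of $x$ to beyond distance $D_1$ | $CL_0\sigma D_0D_1^{-\theta}$ |

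The first three bounds follow from Lemma 2. For the fourth, start the path at its last visit within $2D_0$ of $x$, so that its later sites avoid the germ. Its edge lengths satisfy $\prod_i(1+r_i)\ge D_1/2$. Weight each edge by $(1+r_i)^\theta$ and use $8\ell^{-1/2}\sum_r(1+r)^\theta r^{-\alpha}\le1/2$.

By Lemma 5, a block is bad with probability $o(p/\ell)$.

Let $H$ be the graph $G$ with all pairs inside each germ added. If $I$ is not bad, the $H$-component $U$ of any germ meeting $I$ lies inside $I$. To see this, let $x\in I$ belong to the germ. Every germ within $D_1$ of $x$ intersects this one, and so lies within $2D_0$ of $x$. No $G$-path escapes from that region to distance $D_1$.

By (F2), $U$ is a union of clusters until the first ignition, both in the flow on $I$ and in the flow on the chain. By Lemma 1(a), if either flow first ignites inside $U$, then $U$ ignites on its own. If $U$ ignites on its own, then both flows ignite. Every ignited cluster contains a germ, so we obtain two conclusions.

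- If a block that is not bad ignites on its own, then the chain ignites.
- If no block is bad and the leftover interval meets no germ, then the chain ignites only if some block does.

*Proof of Theorem 1.* First let $L\le\ell L_c$. Whp no block is bad. Separate blocks are independent, so the chain ignites with probability

$$1-(1-p)^{\lfloor L/L_0\rfloor}+o(1)=1-e^{-L/L_c}+o(1).$$

This tends to zero if $g<\ell^2/2$. Otherwise ignition gives $\xi=L$ whp, by Lemma 3.

Without ignition all clusters are tame. By Eq. (7), a given site lies in a tame cluster of two or more sites with probability $O(1/w)$. Such samples therefore contribute $O(1/w)$ to both $P$ and $2\bar S/L$. A tame cluster of more than $3\ell$ sites has probability at most $L\sigma2^{-\ell^2/(4\alpha)}\to0$. This proves Eq. (6) in this range.

For $L>\ell L_c$, whp none of the first $\lfloor\ell/p\rfloor$ blocks is bad and one of them ignites. Lemma 3 then gives $P\to1$. ∎

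*Proof of the Corollary.* (a) Equation (5) says that $\sqrt{\log_2L_c}=\ell+\frac\alpha2\log_2\ell+O(1)$. At $w=w_*$ this equals $\sqrt g+O(1)$. Apply Eq. (6), or Lemma 3 when $g>5\ell^2$.

(b) Let $w\le w'\le w(1+L^{-\varepsilon})$. Use the ignition criterion and block length belonging to $w$ for both values. Since $w'/w\to1$, this changes only constants in the preceding proofs. Comparing the two product densities gives $p(w')\ge(w/w')^{L_0}p(w)$. The prefactor tends to one because $L_0=L^{o(1)}$.

(c) Ignited samples contribute at most $L^2\sigma=o(1/w)$ to $\bar S$. By Lemma 2, a site at distance $r$ from the other half lies in a tame cluster crossing the cut with probability $O(r^{1-\alpha}/w)$. This gives the upper bound.

For the lower bound, there are $r$ pairs of separation $r\le L/2$ across the cut. Each is a two-site primary cluster with probability at least $cr^{-\alpha}/w$, and $S$ is at least the number of such clusters. ∎

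## IV. Comparison between the max and min rules

Under the min rule, a pair of very small bandwidth absorbs its neighbors whatever their energies. This opens a much cheaper route to thermalization. Let $c_\alpha\in(0,\infty)$ be the volume of the set of $(\varrho,v,v')\in\mathbb R_+^3$ with

$$|v-v'|<\varrho^{-\alpha},\qquad v^2+v'^2+\varrho^{-2\alpha}<\tfrac92\Big[\max\Big(\tfrac{1-\varrho}2,\tfrac14\Big)\Big]^{-2\alpha}.$$

**Theorem 2.** Use the min rule, and fix $\alpha>1$ and $\zeta>0$. If $w=\zeta\sqrt{c_\alpha L}\,(\log_2L)^{1/2-\alpha}$, then $P\to1-e^{-1/\zeta^2}$ as $L\to\infty$.

*Proof.* Inspect Eq. (3) with min in place of max. For either ordering of $A$ and $B$, a resonance after step 1 implies one of two conditions:

- **(I)** $\Lambda_A<2^{1+(n_A+n_B)/2}r^{-\alpha}$.
- **(II)** $\Lambda_B$ is within $2^{n_B+1}r^{-\alpha}$ of $0$, $\delta_A$ or $(2^{n_B}-1)\Lambda_A$.

By a *pair* we mean two sites that resonate in step 1. In step 2, a primary pair $K$ absorbs every single site closer than $R'_K=(3/(\sqrt2\Lambda_K))^{1/\alpha}$, since there $\Delta\le\delta_K<\Gamma$. A more distant single site needs (II). Call $K$ *cold* if $\Lambda_K<8$.

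A *spot* is a set of one of three types, taken with the bandwidth that Eq. (1) gives it on assembly:

1. three sites connected by step-1 resonances;
2. a pair that is not cold, with a third site satisfying (II) relative to it;
3. a cold pair $K$, with all sites closer than $R'_K$.

Each type has density $O(w^{-2})$, so the expected number of spots is $\ell^{O(1)}$. For a large constant $C_1\ge2$, the following hold whp.

(i) No four sites are connected in step 1. Spots have diameter at most $\ell^{C_1}$, and disjoint spots are more than $w^{3/2}$ apart.

(ii) All energies in a spot exceed $\ell^{-C_1}$. A spot with at least three sites has bandwidth above $w\ell^{-C_1}$.

(iii) No site within $\ell^{2C_1}$ of a spot has a step-1 resonance, apart from resonances among the two or three sites defining the spot.

(iv) Condition (II) fails for any two disjoint pairs. It also fails when $A$ is a spot, or a site or pair within one, and $B$ is a site, a pair, or a spot of at most $2\ell$ sites, disjoint from the first spot.

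Properties (i)–(iii) follow by summing over trees as in Lemma 2. For (i) we also use that $R'_K$ is at most a constant times the length of $K$.

For (iv), a pair of length $d$ has its bandwidth in a given interval of length $h$ on an area $O(d^{-\alpha}h)$ of its two energies. So the expected number of violations is $O(Lw^{-3})$ between pairs. It is $\ell^{O(1)}/w$ between spots and outside sites or pairs.

It remains to treat a spot $B$ with at least three sites. By (i), the tolerance in (II) is at most $2w^{1/2}$. For types 1 and 2, $\Lambda_B=c\lambda+O(1)$, where $\lambda$ is an energy in a defining pair and $c\ge1$ takes finitely many values. For type 3, $\Lambda_B^2-\lambda^2$ does not depend on the energy $\lambda$ of an absorbed site. In each case (II) confines $\lambda$ to a set of length $w^{3/4}\ell^{O(1)}$. The expected number of these violations is $w^{-1/4}\ell^{O(1)}$, which completes (iv).

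*Step 2.* Two primary pairs do not resonate, since for them (I) implies (II) with the roles exchanged.

Next suppose a cluster $A$ in a spot resonates with a cluster $B$ outside it. By (iv), condition (I) holds. Then (ii) gives $r<\ell^{2C_1}$, and (iii) makes $B$ a single site. So $A$ is primary with $\Lambda_A<8$, and by (ii) it is a cold pair. But $B$ is not within $R'_A$, so it needs (II), a contradiction.

The clusters made in step 2 are therefore spots, and every spot of type 3 is a cluster at time 2.

*Later steps.* Fix a small $\varepsilon>0$. Suppose all spots have at most $(2-\varepsilon)\ell$ sites. Then (i) and (ii) exclude (I) for every active $A$, and (iv) excludes (II). The flow stops.

Suppose instead that a spot has at least $(2+\varepsilon)\ell$ sites. Its reach is $R\ge w^{\varepsilon/(3\alpha)}$. The $\lceil\ell^3\rceil$ sites next to it are single by (i) and (iii), so it absorbs them. Whp every such run of sites contains 17 energies above $w/2$. The result is an active giant with $\Lambda>2w$, and $\xi=L$.

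*Counting.* A cold pair of length $d$ has a spot of size $\min(2R'_K+d,\,4R'_K)+O(1)$, and $\Lambda_K^2=\lambda^2+\lambda'^2+d^{-2\alpha}$. For $n\asymp\ell$, rescale $d=n\varrho$ and $(\lambda,\lambda')=n^{-\alpha}(v,v')$. The mean number of spots of size at least $n$ is then

$$(1+o(1))\,c_\alpha Lw^{-2}n^{1-2\alpha}.$$

These events are independent for disjoint pairs. By the Chen–Stein bound [13], the distance of their count from a Poisson law is at most a constant times the sum, over overlapping pairs, of the joint and product probabilities. That sum is $O(Lw^{-3})\to0$.

Take $n=(2\pm\varepsilon)\ell$, note that $2\ell/g\to1$, and let $\varepsilon\to0$. ∎

Both rules thus give the scaling function $1-e^{-L/L_c}$, and neither singles out $\alpha=2$. The length $L_c$ depends strongly on the rule: for the min rule it is $w^2(2\ell)^{2\alpha-1}/c_\alpha$, in place of Eq. (5).

## V. Conclusion

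With independent energies, the long range RSRG has no localized phase at any fixed strong disorder. Under the standard rule its threshold is $V e^{\sqrt{\ln2\ln L}}(\ln L)^{-\alpha/4}$ up to constants, and one scaling function covers all $\alpha>1$. The two exponents and the logarithmic drift reported in Ref. [9] are therefore finite-size effects.

What changes at $\alpha=2$ is the entanglement of localized samples, through resonant pairs that straddle the cut. The threshold $L^{2-\alpha}\ln L$ expected from interacting pairs [2,3] arises under neither rule, so this scheme cannot be used to test that prediction.

The drift of the threshold can be very slow. At $\alpha=2.5$, the expression $w_*$ grows by only about 11% between $L=100$ and $500$, although our asymptotic estimates do not control such sizes.

For the max rule we have not determined the amplitude of $W_c$ or the precise width of the transition. We have also not solved the variant of Ref. [9] that takes its energies from a microscopic Hamiltonian. Lemma 4 uses only that every $n$-site marginal density on $[0,w]^n$ is at most $(C/w)^n$, so correlations obeying that bound cannot raise the threshold above $Cw_*$.
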